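\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Standing Assumption}
\newtheorem*{claim}{Claim}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\atrs}{\mathsf{ATR_0^{set}}}
\newcommand{\lo}{\mathsf{LO}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bT}{\mathbf T}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sub}{\operatorname{sub}}
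\newcommand{\lev}{\operatorname{lev}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\res}{{\restriction}}

\title[Well ordering principles for iterated $\Pi^1_n$-comprehension]{Well ordering principles\\ for iterated $\Pi^1_n$-comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund and Rathjen have characterised $\Pi^1_1$-recursion along an infinite well order~$\nu$ by a collapsing principle for dilators. We extend this principle to ptykes of each finite type~$n$ and determine its strength for every well order~$\nu$: over $\rca$, it is equivalent to the existence of $\nu$-chains of $\beta_n$-models. For $n=1$ this removes the assumption that $\nu$ is infinite. For $n=2$ it characterises $\Pi^1_2$-comprehension and all its iterations. We also give collapsing principles for ordinary dilators that are equivalent to the existence of $\beta$-models of $\Pi^1_n$-comprehension and of full second order arithmetic. The proofs do not use cut elimination.
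\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A well ordering principle says that some explicit construction of linear orders never turns well founded input into ill founded output. The basic case is exponentiation. Write $\omega(Y)$ for the lexicographic order on the finite weakly decreasing sequences in~$Y$. By results of J.-Y.~Girard~\cite{girard87} and J.~Hirst~\cite{hirst}, the theory $\rca$ proves that arithmetical comprehension holds precisely if $\omega(Y)$ is a well order for every well order~$Y$. Our reference for reverse mathematics is S.~Simpson's book~\cite{simpson}.

Principles that take a well order as input are $\Pi^1_2$-statements, so they cannot capture $\Pi^1_1$-comprehension. It was therefore proposed to take dilators as input~\cite{montalban,rathjen}. A.~Freund~\cite{freund-equivalence,freund-computable} showed that $\Pi^1_1$-comprehension is indeed equivalent to a collapsing principle for dilators. He and M.~Rathjen then introduced the $\nu$-fixed point $\psi_\nu(D)$ of a dilator~$D$, which is modelled on the $\psi$-functions of W.~Buchholz~\cite{buchholz86}. They proved the following. Here $\Pi^1_n$-recursion along~$\nu$ asserts, for each $\Pi^1_n$-formula $\varphi$ with parameters, that there is a sequence of sets with $Y_\alpha=\{x\in\mathbb N\,|\,\varphi(x,\alpha,Y^\alpha)\}$ for all $\alpha<\nu$, where $Y^\alpha$ codes $\langle Y_\gamma\,|\,\gamma<\alpha\rangle$.

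\begin{theorem}[{\cite[Theorem~1.6]{FR}}]\label{thm:FR}
Over $\rca$, for any infinite well order~$\nu$, the principle of $\Pi^1_1$-recursion along~$\nu$ holds if and only if $\psi_\nu(D)$ is well founded for every dilator~$D$. Over $\atrs$, it is also equivalent that every set lies in the first member of an $\in$-increasing $\nu$-sequence of admissible sets.
\end{theorem}

They left open whether this holds uniformly for finite~$\nu$. Their case $\nu=\omega$ characterises $\beta$-models of $\Pi^1_1$-comprehension. This is one instance of Rathjen's Conjecture~6.1 from~\cite{rathjen}, which predicts principles of this form for the $\beta$-models of other theories. Further work has found more characterisations of $\Pi^1_1$-comprehension~\cite{AFW,APW} and has treated weaker theories~\cite{FKM}. One type higher, Freund~\cite{freund-pilot} has characterised $\Pi^1_2$-induction along~$\mathbb N$ by fixed points of normal transformations of dilators. We know of no collapsing principle that has been proved equivalent to $\Pi^1_2$-comprehension.

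In the present paper, we extend Theorem~\ref{thm:FR} to all well orders and to all levels of the analytical hierarchy. To state the result, we need a version of Girard's ptykes (see~\cite{girard81,girard-ressayre}). Let $\lo$ be the category of countable linear orders and embeddings.

\begin{definition}\label{def:objects}
We define categories $\cC_k$ by recursion on~$k$. Each object $A$ comes with a linear order $|A|$, its \emph{trace}, and each morphism acts as an embedding between traces. The category $\cC_0$ consists of an object $0$ with empty trace and its identity. An object of $\cC_{k+1}$ is a functor $F:\cC_k\to\lo$ with a natural assignment of finite \emph{supports} $\supp(\sigma)\subseteq|A|$ to the elements $\sigma\in F(A)$, such that all $f,g:A\to A'$ satisfy
\begin{gather*}
\rng(F(f))=\{\sigma\in F(A')\,|\,\supp(\sigma)\subseteq\rng(f)\},\\
f\leq g\text{ pointwise on }|A|\quad\Rightarrow\quad F(f)\leq F(g)\text{ pointwise on }F(A).
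\end{gather*}
Morphisms are natural transformations that preserve supports. An object is \emph{finite} if its trace is. We fix a representative and a numerical code for each isomorphism type of finite objects. The trace $|F|$ consists of the pairs $(B,\sigma)$ of a representative $B$ in~$\cC_k$, called the \emph{arity}, and an element $\sigma\in F(B)$ with support~$|B|$. These pairs are compared first by the code of~$B$ and then in~$F(B)$.

The object $0$ is \emph{well founded}, and $F\in\cC_{k+1}$ is well founded if $F(A)$ is a well order for every well founded $A\in\cC_k$. Objects of $\cC_k$ are said to have \emph{rank}~$k$.
\end{definition}

Thus $\cC_1$ is $\lo$, and the well founded objects of $\cC_2$ are the dilators. We write $0$ for the object with empty trace in any rank. Ordered sums of objects are formed pointwise, and $\nu\times F$ is the sum of $\nu$ copies of~$F$.

For $n\geq 1$, an \emph{$n$-preptyx} is a functor $P:\cC_{n-1}\times\cC_n\to\lo$ with supports that satisfy the two displayed conditions, where the trace of $(A,F)$ is the ordered sum $|A|+|F|$. It is an \emph{$n$-ptyx} if $P(A,F)$ is a well order whenever $A$ and $F$ are well founded. So a $1$-ptyx is a dilator, and a $2$-ptyx transforms each dilator~$F$ into a dilator~$P(\cdot,F)$.

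Given $X\in\cC_n$ and $A\in\cC_{n-1}$, define $X^A\in\cC_n$ by $X^A(C):=X(A+C)$, where supports are intersected with~$|C|$. The \emph{parameters} of $(B,s)\in|X^A|$ are the elements of $|A|$ in the support of $s\in X(A+B)$. Each $f:A\to A'$ induces a morphism $X^f:X^A\to X^{A'}$ with components $X(f+\operatorname{id})$. We put
\begin{equation*}
P[X](A):=P(A,X^A)\quad\text{and}\quad P[X](f):=P(f,X^f).
\end{equation*}
With respect to~$P$, the support of $\tau\in P[X](A)$ consists of a set $a\subseteq|A|$ and a set $\sub(\tau)\subseteq|X^A|$. We make $P[X]$ an object of~$\cC_n$ by letting $\supp(\tau)$ consist of $a$ and the parameters of all members of~$\sub(\tau)$. Summands are treated as subobjects, so that we have $P[X](A)\subseteq P[X](A+B)$.

\begin{definition}\label{def:collapse}
Consider a well order~$\nu$, an $n$-preptyx~$P$, an object $X\in\cC_n$ and a morphism $\pi:X\to\nu\times P[X]$. The elements $t\in X(A)$ are called \emph{terms}. We write $\pi(t)=(\lev(t),\arg(t))$ and speak of \emph{level} and \emph{argument}. A \emph{path} from $\tau\in P[X](A)$ is a non-empty sequence of pairs with
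\begin{equation*}
(B_1,s_1)\in\sub(\tau)\quad\text{and}\quad(B_{l+1},s_{l+1})\in\sub(\arg(s_l)),
\end{equation*}
so that $s_l\in X(A+B_1+\dots+B_l)$. We call $\pi$ a \emph{$\nu$-collapse} if there is no infinite path and the range of~$\pi$ consists of precisely those $(\alpha,\tau)$ for which every path $(B_1,s_1),\dots,(B_m,s_m)$ from~$\tau$ satisfies the following:
\begin{enumerate}
\item[(G)] If $\lev(s_l)\geq\alpha$ for all $l\leq m$, then $\arg(s_m)<\tau$ in $P[X](A+B_1+\dots+B_m)$.
\item[(S)] If $\lev(s_m)<\lev(s_1)$, then $\supp(s_m)$ is disjoint from~$|B_1|$.
\end{enumerate}
In this situation, $X$ is called a \emph{$\nu$-fixed point} of~$P$.
\end{definition}

\begin{example}
For $n=1$ we have $A=B_l=0$, so that (S) is void. Condition~(G) says that the set $G_\alpha(\tau)$ from \cite[Definition~1.4]{FR} lies below~$\tau$. We thus recover the $\nu$-fixed points of Freund and Rathjen.

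For $n=2$, think of $X(A)$ as a system of terms $\psi_\alpha\tau$ with free variables from the linear order~$A$. A pair $(B,s)\in\sub(\tau)$ is a subterm $\lambda B.s$, in which the bound variables count as larger than all free ones. Condition~(G) is Buchholz' normal form condition, applied underneath binders. Condition~(S) limits the scope of variables: if they are bound in front of~$s$, they do not occur in subterms of lower level than~$s$. For $\nu=1$, the two conditions just say that $\arg(s)<\tau$ holds for all $(B,s)\in\sub(\tau)$.
\end{example}

In Section~\ref{sect:exist} we construct a $\nu$-fixed point $\psi_\nu(P)$ that is computable from $\nu$ and~$P$. By a $\beta_n$-model we mean a countable coded $\omega$-model that is closed under join, Turing reducibility and jump, and for which $\Sigma^1_n$-formulas are absolute. A \emph{$\nu$-chain} above $Z\subseteq\mathbb N$ is a sequence of models $\cM_\alpha$ for $\alpha<\nu$ such that $\cM_\alpha$ contains $Z$ and $\langle\cM_\gamma\,|\,\gamma<\alpha\rangle$. Our main result reads as follows.

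\begin{theorem}\label{thm:main}
For each $n\geq 1$, the theory $\rca$ proves that the following are equivalent for every well order~$\nu$:
\begin{enumerate}[label=(\roman*)]
\item there is a $\nu$-chain of $\beta_n$-models above every subset of~$\mathbb N$,
\item every $n$-ptyx has a well founded $\nu$-fixed point,
\item the linear order $\psi_\nu(P)(0)$ is well founded for every $n$-ptyx~$P$.
\end{enumerate}
These statements imply the following, and for $n\leq 2$ they are equivalent to it:
\begin{enumerate}[label=(\roman*)]\setcounter{enumi}{3}
\item $\Pi^1_n$-recursion along~$\nu$.
\end{enumerate}
\end{theorem}

The relation between (i) and~(iv) is known (cf.~\cite[Chapter~VII]{simpson} and~\cite[Section~3]{suzuki}). What is new is the equivalence with (ii) and~(iii). We single out the two lowest cases.

\begin{corollary}\label{cor:finite}
Both parts of Theorem~\ref{thm:FR} hold without the assumption that $\nu$ is infinite.
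\end{corollary}

\begin{corollary}\label{cor:Pi12}
Over $\rca$, the principle of $\Pi^1_2$-comprehension holds if and only if every $2$-ptyx has a $1$-fixed point that is a dilator. Likewise, $\Pi^1_2$-transfinite recursion holds if and only if there are such $\nu$-fixed points for all well orders~$\nu$.
\end{corollary}

For $n\geq 3$, statement~(i) involves a form of choice. The next result shows that the restriction to $n\leq 2$ in Theorem~\ref{thm:main} is necessary.

\begin{proposition}\label{prop:sharp}
Let $n\geq 3$. Then (iv) implies (i) to~(iii) in the presence of $\Sigma^1_n$-uniformisation. If $\mathsf{ZF}$ is consistent, it does not prove this implication outright, even for $\nu=1$.
\end{proposition}

Rathjen's conjecture concerns $\beta$-models and asks for principles that take a mere dilator as input. We obtain such principles by composing dilators with one fixed preptyx. As explained in Section~\ref{sect:exist}, there are inclusions $\cC_0\subseteq\cC_1\subseteq\dots\subseteq\cC_\omega$, under which any object can be applied to any other. For $x\in F(0)$, let $F\res x$ be the subobject of~$F$ with $(F\res x)(C)=\{\sigma\in F(C)\,|\,\sigma\leq x\}$. We define an $n$-preptyx by
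\begin{equation*}
U_n(A,F):=|A|+|F|+\sum_{x\in F(0)}(A+F)(F\res x).
\end{equation*}
When $\nu=\omega$, we also admit $n=\omega$, with $\cC_{n-1}=\cC_n=\cC_\omega$. In this case, Definition~\ref{def:collapse} receives a third condition on the pairs $(\alpha,\tau)$ in the range of~$\pi$:
\begin{enumerate}
\item[(R)] The subobject of $A$ with trace $\supp(\tau)$ lies in~$\cC_\alpha$.
\end{enumerate}
By $\Pi^1_\omega$-comprehension we mean full second order arithmetic.

\begin{theorem}\label{thm:beta}
For $1\leq n\leq\omega$, the following are equivalent over $\rca$:
\begin{enumerate}[label=(\roman*)]
\item every subset of $\mathbb N$ lies in a countable coded $\beta$-model of $\Pi^1_n$-comprehension,
\item the linear order $\psi_\omega(D\circ U_n)(0)$ is well founded for every dilator~$D$.
\end{enumerate}
\end{theorem}

For $n=1$ this is a variant of \cite[Corollary~1.7]{FR}. For $n\geq 2$ it provides equivalences of the form that Rathjen predicted. His conjecture is phrased for notation systems that come from an ordinal analysis. We do not compare our orders with such systems (e.\,g.~the one in~\cite{rathjen-Pi12}), so we make no claim about those.

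Let us outline the proofs. Well foundedness is established in Section~\ref{sect:wf}. As in \cite[Section~3]{FR}, we use a form of Buchholz' distinguished sets~\cite{buchholz75}. The additional ingredient is to substitute, for the variables that are bound at level~$\alpha$, the well founded objects of the $\alpha$-th model.

For the converse, Section~\ref{sect:search} sets up a tree that searches for truth values and witnesses of analytical formulas. It is built from the trees that are familiar from Shoenfield's absoluteness theorem and from the completeness theorems for dilators and ptykes~\cite{girard-ressayre}. At this point, the arguments in~\cite{freund-equivalence,FR} continue with an ordinal analysis of infinite proofs. In Section~\ref{sect:descent} we instead write down a descending sequence in the fixed point. The construction resembles a priority argument, or the correction of values in Ackermann's substitution method~\cite{ackermann}, and it works in the same way for all $n$ and~$\nu$. Collapsing functions on terms with variables also appear in H.~Towsner's work on cut elimination and on notations that approach $\Pi^1_2$-comprehension~\cite{towsner-proofs,towsner-poly}. We do not use his results. Section~\ref{sect:conclude} assembles the proofs of the statements above.

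\section{Ptykes and the existence of $\nu$-fixed points}\label{sect:exist}

This section collects basic facts about the categories~$\cC_k$ and constructs~$\psi_\nu(P)$. The first two lemmas are versions of results by Girard. We include proofs for our setting.

\begin{lemma}\label{lem:nf}
The following holds for each~$k$:
\begin{enumerate}[label=(\alph*)]
\item Morphisms of $\cC_k$ are determined by their action on traces. Each subset of~$|A|$ is the trace of a unique subobject, and each morphism is an isomorphism onto the subobject given by its range. A map between traces is a morphism if its restrictions to finite subobjects are. Increasing unions of objects exist.
\item For $F\in\cC_{k+1}$, each element of $F(A)$ has a unique normal form $x[e]:=F(e)(\sigma)$ with $x=(B,\sigma)\in|F|$ and $e:B\to A$. Its support is~$\rng(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) is trivial for $k=0$. Assume that it holds for~$k$. As traces are linearly ordered, each finite subset of $|A|$ is the range of exactly one morphism $e:B\to A$ from a representative. Together with naturality and the condition on supports, this yields~(b). By~(b), the morphisms $F\to F'$ correspond to the arity preserving maps $\eta:|F|\to|F'|$ for which $x[e]\mapsto\eta(x)[e]$ is always order preserving. This condition concerns two elements of $|F|$ at a time. The subobject with trace $a\subseteq|F|$ consists of all $x[e]$ with $x\in a$, and unions are formed pointwise. So (a) holds for~$k+1$.
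\end{proof}

The same applies to functors on products of our categories. For a subobject $A\subseteq A'$, we identify $F(A)$ with the set of elements of $F(A')$ that have support in~$|A|$.

In second order arithmetic, we code $F$ by its trace, the arities, and the truth values of all inequalities $x[e]<y[e']$ in which the common codomain of $e$ and $e'$ is covered by their ranges. That these data define an object can be checked on codomains that are covered by at most three ranges. By induction on the rank, only finitely many isomorphism types have a given finite list of arities, these can be listed effectively, and each is described by a finite amount of data. So finite objects are coded by numbers, $F(A)$ is computable from $F$ and~$A$, and well foundedness in $\cC_k$ is a $\Pi^1_k$-property.

Next, we identify $\cC_k$ with the full subcategory of those objects in $\cC_{k+1}$ whose arities all lie in $\cC_{k-1}$ (whose trace is empty, if $k=0$). This is done by recursion. Once it is achieved for~$k$, each $A\in\cC_{k+1}$ has a largest subobject $A^-$ in~$\cC_k$, and all morphisms from objects of $\cC_k$ into~$A$ factor through~$A^-$. We then identify $F\in\cC_{k+1}$ with the functor $A\mapsto F(A^-)$ on~$\cC_{k+1}$. Codes are chosen independently of the rank. The identification does not change traces, normal forms or sums. Inductively, it does not affect well foundedness either, because the objects $A^-$ for well founded~$A$ are the well founded objects of~$\cC_k$.

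An object of $\cC_\omega$ is the union of a sequence of objects $A_k\in\cC_k$ with $A_k=A_{k+1}^-$, and morphisms are unions of morphisms. For any $F,A\in\cC_\omega$ we have the order $F(A)$ of all normal forms~$x[e]$. Conversely, a functor on $\cC_\omega$ with the properties from Definition~\ref{def:objects} is the union of its restrictions to the categories~$\cC_k$. Hence it is an object of~$\cC_\omega$. This explains Definition~\ref{def:collapse} for $n=\omega$. We will not need a notion of well foundedness in~$\cC_\omega$.

We can now complete the definition of~$U_n$. An element $y$ of the summand $|A|+|F|$ has support~$\{y\}$. Any other element has the form $(x,y[e])$ with $x\in F(0)\subseteq|F|$, with $y\in|A|+|F|$ and with a morphism $e$ into~$F\res x$. Its support is $\{x,y\}\cup\rng(e)$. A morphism $\eta$ on $(A,F)$ sends these elements to $\eta(y)$ and $(\eta(x),\eta(y)[\eta\circ e])$. The two conditions from Definition~\ref{def:objects} follow from Lemma~\ref{lem:nf} and the monotonicity of~$A+F$. The support of an element of $D\circ U_n$ is the union of the $U_n$-supports of the members of its $D$-support.

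\begin{lemma}\label{lem:wf-basic}
For each finite~$k$, the theory $\aca$ proves the following about~$\cC_k$:
\begin{enumerate}[label=(\alph*)]
\item Subobjects and well ordered sums of well founded objects are well founded.
\item The trace of a well founded object is a well order.
\item Finite objects are well founded.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) holds pointwise. We prove (b) and~(c) by induction on~$k$. The trace of $F\in\cC_{k+1}$ is contained in a sum, of length at most~$\omega$, of orders $F(B)$ with finite~$B$. So (c) for $k$ yields (b) for~$k+1$. Now let $F\in\cC_{k+1}$ be finite and $A\in\cC_k$ well founded. By (b) for~$k$ and Ramsey's theorem, any infinite sequence in $F(A)$ has an entry $x[e]$ and a later entry $x[e']$ with $e\leq e'$ pointwise. We get $x[e]\leq x[e']$, so the sequence does not descend.
\end{proof}

From now on we admit $1\leq n\leq\omega$, where $n=\omega$ requires $\nu=\omega$. For $\alpha<\nu$ we put
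\begin{equation*}
d(\alpha):=n-1\quad\text{if $n$ is finite},\qquad d(\alpha):=\alpha\quad\text{if $n=\omega$}.
\end{equation*}
In both cases, the support of a term of level~$\alpha$ in a fixed point has rank~$d(\alpha)$. We will often use a consequence of naturality: for $f:A\to A'$, the paths from $P[X](f)(\tau)$ are precisely the images of the paths from~$\tau$ under the maps $X(f+\operatorname{id})$. In particular, (G), (S) and~(R) hold for $(\alpha,\tau)$ if and only if they hold for $(\alpha,P[X](f)(\tau))$.

\begin{theorem}[$\rca$]\label{thm:exist}
Each $n$-preptyx $P$ has a $\nu$-fixed point $\psi_\nu(P)$ that is computable from $\nu$ and~$P$.
\end{theorem}
\begin{proof}
The map $Q(X):=\nu\times P[X]$ is a functor from $\cC_n$ to itself. It commutes with increasing unions, since the sets $\sub(\tau)$ are finite. Hence the union $X^+$ of the sequence $0\subseteq Q(0)\subseteq Q(Q(0))\subseteq\dots$ comes with an isomorphism $\pi^+:X^+\to Q(X^+)$. Each step of a path leads to an earlier stage, so that there is no infinite path. The elements of $X^+(A)$ are finite expressions over $\nu$, $|P|$ and~$|A|$. To compare two of them, one consults $P$ about the finite subobject that is formed by the supports of their arguments. This only requires comparisons at an earlier stage. So $X^+$ is given by a primitive recursion relative to $\nu$ and~$P$.

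Let $X(A)$ consist of those $t\in X^+(A)$ for which (G) and~(S), and (R) if $n=\omega$, hold for $\pi^+(t)$ and for $\pi^+(s)$ whenever $s$ occurs on a path from~$\arg(t)$. This condition is decidable and invariant under morphisms. It thus defines a subobject $\psi_\nu(P):=X$ of~$X^+$. An element $\tau\in P[X^+](A)$ lies in $P[X](A)$ precisely if we have $s\in X(A+B)$ for all $(B,s)\in\sub(\tau)$. Therefore $\pi^+$ restricts to a morphism $X\to\nu\times P[X]$ with the required range.
\end{proof}

The following adapts \cite[Proposition~4.3]{FR}. It will take us from $\rca$ to~$\aca$. For a well order~$Y$, let $D_Y$ be the dilator with $D_Y(V)=1+Y\times V$.

\begin{lemma}[$\rca$]\label{lem:boot}
Let $X$ be a $\nu$-fixed point of~$P$, where $\nu\neq\emptyset$. If $P$ contains $(A,F)\mapsto D_Y(F(0))$ as a subobject, then $\omega(Y)$ embeds into~$X(0)$.
\end{lemma}
\begin{proof}
Pick $\alpha<\nu$ and define $j:\omega(Y)\to X(0)$ by $\pi(j\langle\rangle)=(\alpha,0)$ and
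\begin{equation*}
\pi(j\langle y_0,\dots,y_m\rangle)=(\alpha,1+(y_0,j\langle y_1,\dots,y_m\rangle)).
\end{equation*}
By induction on lengths, the right sides are ordered like the sequences, as far as they are defined. The terms on a path from the right side are values of $j$ on proper tails. These tails are lexicographically smaller than the whole sequence, so that (G) holds. Conditions (S) and~(R) are trivial. Hence $j$ is total and an embedding.
\end{proof}

\section{Well foundedness from chains of models}\label{sect:wf}

In this section we use a sequence of models to define objects $\Omega$ and~$F$. We show that these are well founded when the models are sufficiently correct, and that the well foundedness of a fixed point reduces to that of the single order $P(\Omega,F)$.

\begin{assumption}\label{ass:wf}
Throughout this section, we assume $\Pi^1_1$-comprehension. We fix a $\nu$-collapse $\pi:X\to\nu\times P[X]$ of an $n$-preptyx, an object $A\in\cC_{n-1}$ (with $A=0$ if $n=\omega$), and a sequence of countable coded $\omega$-models $\cM_\alpha$ of $\aca$ for $\alpha<\nu$.
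\end{assumption}

By K\H{o}nig's lemma, the paths from $\arg(t)$ have a maximal length, which we call the \emph{height} of $t\in X(A')$. Such a path $(B_1,s_1),\dots,(B_m,s_m)$ is \emph{exposing} if we have $\lev(s_m)<\lev(s_l)$ for all $l<m$. We can then apply~(S) to the tails of the path, to see that $\supp(s_m)$ avoids $|B_l|$ for all $l<m$. So $(B_m,s_m)$ can be regarded as an element of~$|X^{A'}|$. Let $E(t)\subseteq|X^{A'}|$ be the set of pairs that arise in this way, and put
\begin{equation*}
L(t):=\{(B,r)\in E(t)\,|\,\lev(r)<\lev(t)\}.
\end{equation*}

\begin{lemma}\label{lem:E}
The following holds for any term~$t$ and any $(B,r)\in E(t)$:
\begin{enumerate}[label=(\alph*)]
\item The term $r$ has smaller height than~$t$, and the parameters of $(B,r)$ lie in~$\supp(t)$.
\item We have $L(r)\subseteq E(t)$.
\item The pair $(B,r)$ lies in $\sub(\arg(t))$ or in $L(s)$ for some $(B',s)\in\sub(\arg(t))$.
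\item The sets $E(X(f)(t))$ and $L(X(f)(t))$ are the images of $E(t)$ and $L(t)$ under~$X^f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) holds because $\pi$ preserves supports, and (d) follows from the naturality of paths. For~(b), note that an exposing path to~$r$ remains exposing when we append an exposing path to a member of~$L(r)$. For~(c), remove the first entry of an exposing path.
\end{proof}

Let $C_{\alpha,0},C_{\alpha,1},\dots$ list the objects of rank $d(\alpha)$ that lie in $\cM_\alpha$ and are well founded according to this model, with each of them repeated infinitely often. We read these lists off the codes of the models in a uniform way. Put
\begin{equation*}
\Omega_\alpha:=\sum_{i\in\mathbb N}C_{\alpha,i},\qquad\Omega:=A+\sum_{\alpha<\nu}\Omega_\alpha,\qquad\Omega_\alpha^j:=A+\sum_{\gamma<\alpha}\Omega_\gamma+\sum_{i<j}C_{\alpha,i}.
\end{equation*}
We also write $\Omega_{<\alpha}:=\Omega^0_\alpha$ and $\Omega_{\leq\alpha}:=\Omega_{<\alpha}+\Omega_\alpha$. For $r\in X(A'+B)$ and $e:B\to C$, we abbreviate $r[e]:=X(\operatorname{id}+e)(r)\in X(A'+C)$.

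\begin{definition}\label{def:F}
We define sets $F_\alpha\subseteq|X^{\Omega_{\leq\alpha}}|$ by recursion on $\alpha<\nu$. Write $F_{<\alpha}$ for the union of the previous sets. For any object of the form $A'=\Omega_{<\alpha}+C$, put
\begin{equation*}
N_\alpha(A'):=\{t\in X(A')\,|\,\lev(t)=\alpha\text{ and }L(t)\subseteq F_{<\alpha}\}.
\end{equation*}
Let $(B,r)\in F_\alpha$ if there is a $j$ with $r\in N_\alpha(\Omega^j_\alpha+B)$ and the following property:
\begin{enumerate}
\item[$(*)$] For all $i\in\mathbb N$ and $e:B\to C_{\alpha,i}$, the model $\cM_\alpha$ contains no infinite descending sequence in $N_\alpha(\Omega^j_\alpha+C_{\alpha,i})$ that begins with~$r[e]$.
\end{enumerate}
Set $F:=\bigcup_{\alpha<\nu}F_\alpha$. Finally, let $W_\alpha$ be the well founded part of $N_\alpha(\Omega_{\leq\alpha})$, and put $W:=\bigcup_{\alpha<\nu}W_\alpha\subseteq X(\Omega)$.
\end{definition}

The recursion is arithmetical, and $W$ exists by one application of $\Pi^1_1$-comprehension. We identify $F$ and $F_\alpha$ with the subobjects of $X^\Omega$ that have these traces. Since terms are compared first by level, $F$ is the ordered sum of the~$F_\alpha$, and $W$ is a well order. By Lemma~\ref{lem:E}(d), the sets $N_\alpha(\Omega_{<\alpha}+C)$ are preserved by morphisms in the argument~$C$.

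\begin{proposition}\label{prop:F-wf}
Let $\cN$ be the universe or a $\beta$-model that contains~$\cM_\alpha$. Assume that $\Sigma^1_{d(\alpha)+1}$-formulas are absolute between $\cM_\alpha$ and~$\cN$, and that $\cM_\alpha$ contains $\nu,P,X,\pi,A$ and $\langle\cM_\gamma\,|\,\gamma<\alpha\rangle$. Then $\Omega_\alpha$ and $F_\alpha$ are objects of rank $d(\alpha)$ and $d(\alpha)+1$ that lie in~$\cN$ and are well founded there.
\end{proposition}
\begin{proof}
Being a $\beta$-model, $\cM_\alpha$ satisfies $\atr$ \cite[Theorem~VII.2.7]{simpson}. So it contains $F_{<\alpha}$ and each~$\Omega^j_\alpha$. It follows that $\Omega_\alpha$ and $F_\alpha$ are arithmetical in the code of~$\cM_\alpha$. The rank of $F_\alpha$ is as claimed, because its arities are parts of supports of terms of level~$\alpha$.

Now argue in~$\cN$. Each $C_{\alpha,i}$ is well founded by absoluteness, and hence so is~$\Omega_\alpha$. For $(B,r)\in F_\alpha$ with witness~$j$, condition~$(*)$ says that $\cM_\alpha$ satisfies this statement:
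\begin{quote}
For every well founded $C'$ of rank $d(\alpha)$ and every $e:B\to C'$, the order $N_\alpha(\Omega^j_\alpha+C')$ is well founded below~$r[e]$.
\end{quote}
The statement is $\Pi^1_{d(\alpha)+1}$, so it holds in~$\cN$. Given a well founded $C$ of rank $d(\alpha)$ and a morphism $e:B\to C$, we apply it to $C':=\sum_{i\geq j}C_{\alpha,i}+C$. We learn that $N_\alpha(\Omega_{\leq\alpha}+C)$ is well founded below~$r[e]$. This order contains $F_\alpha(C)$, and $r[e]$ was an arbitrary element of the latter.
\end{proof}

Consider a pair $(B,r)\in|X^{\Omega^j_\delta}|$ with $\lev(r)=\delta$. Its \emph{$j$-instances} are the terms
\begin{equation*}
r[e]\in X(\Omega^j_\delta+C_{\delta,i})\subseteq X(\Omega_{\leq\delta})\quad\text{for $i\geq j$ and $e:B\to C_{\delta,i}$}.
\end{equation*}
We say that \emph{all late instances} of $(B,r)$ have some property if there is a $j$ with $(B,r)\in|X^{\Omega^j_\delta}|$ such that all $j$-instances have it.

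\begin{lemma}\label{lem:instances}
If $L(r)\subseteq F$ and all late instances of $(B,r)$ lie in~$W$, then $(B,r)\in F$.
\end{lemma}
\begin{proof}
Take $\delta$ and $j$ as above. The first assumption yields $r\in N_\delta(\Omega^j_\delta+B)$. To verify~$(*)$ we may assume $i\geq j$, as each object is listed infinitely often. Then $N_\delta(\Omega^j_\delta+C_{\delta,i})$ is a suborder of $N_\delta(\Omega_{\leq\delta})$, and we have $r[e]\in W_\delta$. So there is no descending sequence as in~$(*)$, inside or outside of~$\cM_\delta$.
\end{proof}

A term $t\in X(\Omega)$ is called \emph{sorted} if we have $t\in X(\Omega_{\leq\lev(t)})$ and the parameters of each $(B,r)\in L(t)$ lie in $\Omega_{\leq\lev(r)}$. By Lemma~\ref{lem:E}(a), the last condition then holds for all $(B,r)\in E(t)$. For such a pair, part~(b) of the same lemma shows that the members of $L(r)$ have no parameters in~$B$. By part~(d), every instance thus satisfies
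\begin{equation}\label{eq:L}
L(r[e])=L(r)\subseteq E(t).
\end{equation}
In particular, these instances are sorted again. We obtain an induction principle:

\begin{lemma}\label{lem:Z}
A set $Z$ of sorted terms is contained in $W$ if the following holds for all $q\in Z$:
\begin{enumerate}[label=(\alph*)]
\item If $(B,r)\in E(q)$ does not lie in~$F$, then all its late instances lie in~$Z$.
\item If $\arg(q)\in P(\Omega,F)$, then $q\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the height of $q\in Z$. By side induction on the height of~$r$, we show that each $(B,r)\in E(q)$ lies in~$F$. The side induction hypothesis and Lemma~\ref{lem:E}(b) yield $L(r)\subseteq F$. By~(a) we may assume that all late instances lie in~$Z$. They have smaller height than~$q$, so they lie in~$W$. Now Lemma~\ref{lem:instances} completes the side induction. In particular we have $\sub(\arg(q))\subseteq F$. This means $\arg(q)\in P(\Omega,F)$, and (b) applies.
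\end{proof}

\begin{theorem}\label{thm:wf}
If $P(\Omega,F)$ is a well order, then so is~$X(A)$.
\end{theorem}
\begin{proof}
The main step is the following, which we prove by induction on~$\tau$.
\begin{claim}
If $\tau\in P(\Omega,F)$ and $t\in X(\Omega_{\leq\alpha})$ satisfy $\pi(t)=(\alpha,\tau)$, then $t\in W$.
\end{claim}
\noindent Each $(B,s)\in\sub(\tau)$ lies in $F$ and hence satisfies $L(s)\subseteq F$. By Lemma~\ref{lem:E}(c) we get $t\in N_\alpha(\Omega_{\leq\alpha})$. It remains to show that each $s<t$ in this order lies in~$W$. Let $Z$ be the set of sorted terms~$q$ of level at least $\alpha$ with the following properties:
\begin{enumerate}[label=(\arabic*)]
\item All members of $L(q)$ with level below $\alpha$ lie in~$F$.
\item We have $\arg(q)<\tau$, and $\arg(s_m)<\tau$ holds for the last term $s_m$ of any path from $\arg(q)$ on which all levels are at least~$\alpha$.
\end{enumerate}
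Any $s<t$ in $N_\alpha(\Omega_{\leq\alpha})$ belongs to~$Z$. Indeed, $L(s)\subseteq F$ shows that $s$ is sorted and satisfies~(1), while (2) follows from $\arg(s)<\tau$ and~(G). So it suffices to check the conditions of Lemma~\ref{lem:Z}. Condition~(b) holds by (2) and the induction hypothesis.

For condition~(a), consider $q\in Z$ and a pair $(B,r)\in E(q)$ outside~$F$. By~(1) we have $\delta:=\lev(r)\geq\alpha$. As the support of $\tau$ lies in $\Omega_{\leq\alpha}$, we find a $j$ such that $\Omega^j_\delta$ contains this support and the parameters of $(B,r)$. We show that each $j$-instance $r[e]$ lies in~$Z$. It is sorted and satisfies~(1), due to~\eqref{eq:L}. All levels on the exposing path to~$r$ are at least~$\delta$. Since we can append paths from $\arg(r)$, property~(2) for $q$ yields the inequalities in~(2) for~$r$. These can be read in orders of the form $P[X](\Omega^j_\delta+B+C)$. They are preserved by the morphisms $\operatorname{id}+e+\operatorname{id}$, which fix~$\tau$ by the choice of~$j$. Hence $r[e]$ satisfies~(2), and the claim is proved.

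Now apply Lemma~\ref{lem:Z} to the set of all sorted terms. Condition~(a) was observed after~\eqref{eq:L}, and (b) is the claim. Every term in $X(A)$ is sorted, by Lemma~\ref{lem:E}(a). So $X(A)$ is contained in the well order~$W$.
\end{proof}

\section{Chains of models via search trees}\label{sect:search}

We now construct a search tree and show how its branches give rise to models. In this section and the next, we work in $\aca$ unless stated otherwise. Finite sequences are coded so that the code bounds the length. Let $\cC$ be one of the categories $\cC_k$ with $k\leq\omega$ or the product $\cC_{n-1}\times\cC_n$.

\begin{definition}\label{def:system}
A \emph{system} $S$ in $\cC$ consists of a non-empty tree $T\subseteq\mathbb N^{<\omega}$ and finite objects $B_z\in\cC$ for $z\in T$, such that $B_{\langle\rangle}$ is empty and $B_{z\res l}$ is always a subobject of~$B_z$. For a branch $g$ of $T$ we put $B_g:=\bigcup_lB_{g\res l}$. We define
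\begin{equation*}
K(S)(C):=\{(z,e)\,|\,z\in T\text{ and }e:B_z\to C\}.
\end{equation*}
This is a tree, in which $(z,e)$ has initial segments $(z\res l,e\res B_{z\res l})$. Two children $(z,e)$ and $(z',e')$ of the same node are compared by the last entries of $z$ and~$z'$. If these agree, we compare $e(b)$ and $e'(b)$ for the least $b\in|B_z|$ at which they differ. We equip $K(S)(C)$ with the resulting Kleene--Brouwer order, in which extensions are smaller. Finally, we put $K(S)(f)(z,e):=(z,f\circ e)$ and $\supp(z,e):=\rng(e)$.
\end{definition}

The functor $K(S)$ satisfies the conditions from Definition~\ref{def:objects}. Its trace can be identified with the set~$T$, where $z$ has arity~$B_z$. When the ranks are finite, we call a branch $g$ \emph{valid} if $B_g$ is well founded.

\begin{lemma}\label{lem:KB}
For any branch~$g$, the order $K(S)(B_g)$ is ill founded. In finite rank, $K(S)$ is well founded if and only if $S$ has no valid branch.
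\end{lemma}
\begin{proof}
The inclusions $B_{g\res l}\subseteq B_g$ yield a descending sequence. Conversely, assume that $K(S)(C)$ is ill founded for a well founded~$C$. By Lemma~\ref{lem:wf-basic}(b), the children of each node are well ordered. So the tree $K(S)(C)$ has a branch, by the usual argument about Kleene--Brouwer orders (cf.~\cite[Lemma~V.1.3]{simpson}). This gives a branch $g$ of $T$ with a morphism $B_g\to C$. Hence $g$ is valid.
\end{proof}

It will be convenient to use variables for functions on~$\mathbb N$. A \emph{normal formula} of depth~$1$ has the form $\exists g\,\forall l>0\,R(g\res l,h_1\res l,\dots,h_m\res l)$ with primitive recursive~$R$. One of depth $k+1$ has the form $\exists g\,\neg\theta(g)$, where $\theta$ is normal of depth~$k$. Over $\aca$, each $\Sigma^1_k$-formula with given number parameters is equivalent to a normal formula of depth~$k$ (cf.~\cite[Lemma~V.1.4]{simpson}).

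To each normal formula $\varphi$ of depth~$k$ with given function parameters, we assign a system $S_\varphi$ in~$\cC_{k-1}$. Its restriction to sequences of length at most~$p$ will depend only on the first $p$ values of the parameters.
\begin{itemize}
\item For depth~$1$, the tree consists of all $z$ that satisfy $R(z\res l,h_1\res l,\dots,h_m\res l)$ for $0<l\leq\len(z)$, and we put $B_z:=0$.
\item For $\varphi=\exists g\,\neg\theta(g)$, the tree is $\mathbb N^{<\omega}$. Let $B_z$ be the subobject of $K(S_{\theta(g)})$ given by the nodes with code below $\len(z)$, where $g$ is any function that extends~$z$.
\end{itemize}
In the second case, the choice of $g$ is irrelevant, and we get $B_g=K(S_{\theta(g)})$ for every~$g$. An induction on the depth, based on Lemma~\ref{lem:KB}, yields the following.

\begin{lemma}\label{lem:witness}
For normal formulas $\varphi$ of any fixed depth, the valid branches of $S_\varphi$ are precisely the witnesses for the outer quantifier of~$\varphi$.
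\end{lemma}

Our search tree will treat infinitely many formulas at once, one in each row of a table. The parameters of each formula may refer to other rows.

\begin{assumption}\label{ass:tasks}
Until the end of Section~\ref{sect:descent}, we fix $\nu\neq\emptyset$, a function $\lambda:\mathbb N\to\nu$ that attains each value infinitely often, and a function $h$ that computes $\nu$ and~$\lambda$. We call $\lambda(i)$ the level of row~$i$ and put
\begin{equation*}
j\prec i\quad:\Leftrightarrow\quad\lambda(j)<\lambda(i)\text{ or }(\lambda(j)=\lambda(i)\text{ and }j<i).
\end{equation*}
A \emph{task} for row $i$ is a normal formula of depth at most $d(\lambda(i))+1$ whose parameters are among the symbols $h$ and $h_{\lambda(i)}$ and the symbols $g_j$ with $j<i$ and $j\prec i$. We fix a task $\varphi_i$ for each row, such that any task for some row of level~$\alpha$ is actually assigned to a row of level~$\alpha$.
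\end{assumption}

The last requirement can be met because a task for one row is a task for all later rows of the same level.

\begin{definition}\label{def:table}
A \emph{table} of length $l\leq\omega$ is a sequence $u=\langle u_i\,|\,i<l\rangle$, in which each row $u_i$ is either the symbol~$\star$ or a sequence of $l-i-1$ numbers (an infinite sequence if $l=\omega$), subject to the following condition. Interpret $g_j$ as $u_j$, or as the zero function if $u_j=\star$. Interpret $h_\alpha$ as the function that maps the Cantor code $\langle j,x\rangle$ to $g_j(x)$ if $\lambda(j)<\alpha$ and to $0$ otherwise. In view of $\langle j,x\rangle\geq j+x$, this determines the first $l-i-1$ values of all parameters of~$\varphi_i$. So it determines the restriction $S^u_i$ of $S_{\varphi_i}$ to sequences of length at most $l-i-1$. We demand that each $u_i\neq\star$ is a node of $S^u_i$, or a branch if $l=\omega$.
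\end{definition}

Intuitively, $u_i=\star$ is the guess that $\varphi_i$ is false, while any other row proposes a witness. Note that $S^u_i$ depends only on the rows $j\prec i$. For $l'\leq l$ we obtain a table $u\res l'$ by keeping the first $l'$ rows and shortening them as required.

We view the finite tables as a tree in $\mathbb N^{<\omega}$. For a table $v$ of length $m+1$, let its \emph{step number} be $2^\varepsilon\cdot\prod_ip_i^{a_i}$. Here $i<m$ ranges over the rows with $v_i\neq\star$, the number $a_i$ is the last entry of~$v_i$, and $p_i$ is the $i$-th odd prime. We take $\varepsilon=1$ if $v_m=\star$ and $\varepsilon=0$ otherwise. A table $u$ is identified with the sequence of step numbers of $u\res1,u\res2,\dots$, so that the infinite tables are the branches.

\begin{definition}
For a table $u$ of length $l$, we define two sums along~$\prec$ by
\begin{equation*}
A_u:=\sum_{u_i\neq\star}B^u_i\in\cC_{n-1}\qquad\text{and}\qquad F_u:=\sum_{u_i=\star}K^u_i\in\cC_n.
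\end{equation*}
Here $B^u_i$ is the object that $S^u_i$ assigns to the node or branch~$u_i$, and $K^u_i$ is the subobject of $K(S^u_i)$ given by the nodes with code below $l-i-1$. On the tree of finite tables, the pairs $(A_u,F_u)$ form a system~$\bT$, and the objects $A_u$ alone form a system~$\bT_0$.
\end{definition}

Thus $K(\bT)$ is an $n$-preptyx. For an infinite table, $(A_u,F_u)$ is the union of the pairs $(A_{u\res l},F_{u\res l})$, and we have $K^u_i=K(S_{\varphi_i})$. In the rest of this section we fix an infinite table~$u$ and put
\begin{equation*}
\cM_\alpha:=\{g_i\,|\,\lambda(i)=\alpha\}.
\end{equation*}
Families of functions are viewed as $\omega$-models via characteristic functions. We say that $u$ is \emph{correct} in a model~$\cN$ if, for each $\varphi_i$ that holds in~$\cN$, the row $u_i$ differs from $\star$ and is a witness for $\varphi_i$ in~$\cN$.

\begin{lemma}\label{lem:Henkin}
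Assume that $u_i\neq\star$ holds whenever $\varphi_i$ is true and has depth~$1$.
\begin{enumerate}[label=(\alph*)]
\item The $\cM_\alpha$ form a $\nu$-chain of $\beta$-models above~$h$.
\item Let $\cN$ be the universe or the union of this chain. If $u$ is correct in~$\cN$, then $\Sigma^1_{d(\alpha)+1}$-formulas are absolute between $\cM_\alpha$ and~$\cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
In depth~$1$, every branch is a witness. So $\cM_\alpha$ meets each non-empty $\Pi^0_1$-class of functions with parameters from $\cM_\alpha\cup\{h,h_\alpha\}$. Any function that is computable from finitely many such parameters is the only member of such a class. The same holds for the function that records the halting times of all computations with these oracles. Hence $\cM_\alpha$ is an $\omega$-model of $\aca$ that contains $h$ and~$h_\alpha$. These two functions compute $\langle\cM_\gamma\,|\,\gamma<\alpha\rangle$. As true normal formulas of depth~$1$ have witnesses in~$\cM_\alpha$, we get~(a).

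For~(b), consider a normal formula of depth at most $d(\alpha)+1$ with parameters in~$\cM_\alpha$. It is the task of a row of level~$\alpha$. If it holds in~$\cN$, then $\cM_\alpha$ contains a witness in the sense of~$\cN$. Absoluteness follows by induction on the depth.
\end{proof}

\begin{theorem}\label{thm:branch}
If $n$ is finite and $u$ is a valid branch of~$\bT$, then the $\cM_\alpha$ form a $\nu$-chain of $\beta_n$-models above~$h$.
\end{theorem}
\begin{proof}
If $u_i=\star$, then $K(S_{\varphi_i})\subseteq F_u$ is well founded, so that $\varphi_i$ is false by Lemmas~\ref{lem:KB} and~\ref{lem:witness}. Otherwise $B^u_i\subseteq A_u$ is well founded, so that $u_i$ is a witness for~$\varphi_i$. Thus $u$ is correct in the universe, and Lemma~\ref{lem:Henkin} applies.
\end{proof}

Under a weaker assumption, the table is still correct in the model that it generates.

\begin{theorem}\label{thm:branch-U}
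Assume that $\nu=\omega$ and that $U_n(A_u,F_u)$ is a well order. Then $\cN:=\bigcup_{\alpha<\omega}\cM_\alpha$ is a $\beta$-model that contains~$h$. Provably in $\atr$, it satisfies $\Pi^1_n$-comprehension.
\end{theorem}
\begin{proof}
Call an object \emph{small} if it has a morphism into $F_u\res x$ for some $x\in F_u(0)$. By assumption, $A_u(C)$ and $F_u(C)$ are well orders whenever $C$ is small. If $u_i=\star$, then $K(S_{\varphi_i})\subseteq F_u$ is small, since its root has arity~$0$ and lies above all other nodes. A row with a false task of depth~$1$ must be equal to~$\star$. Hence $0$ is small, and $F_u(0)$ is a well order. By Lemma~\ref{lem:KB}, this secures the assumption of Lemma~\ref{lem:Henkin}. So $\cN$ is a $\beta$-model that contains~$h$.

In $\atr$ we have the full satisfaction relation of~$\cN$. Each normal formula $\varphi$ of depth at most~$n$ with parameters in $\cN$ is the task of some row. By induction on its depth, we show:
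\begin{enumerate}[label=(\alph*)]
\item If $\varphi$ holds in~$\cN$, then $K(S_\varphi)(C)$ is ill founded for some small~$C$.
\item If $\varphi$ is the task of a row $u_i\neq\star$, then $u_i$ is a witness for $\varphi$ in~$\cN$.
\end{enumerate}
By~(b), a formula $\varphi$ that fails in $\cN$ is the task of a row~$\star$, so that $K(S_\varphi)$ is small. For depth~$1$, both claims are clear, with $C=0$. Now consider $\varphi=\exists g\,\neg\theta(g)$. If $g$ is a witness in~$\cN$, then $C:=B_g=K(S_{\theta(g)})$ is small by the induction hypothesis. Lemma~\ref{lem:KB} yields~(a). In the situation of~(b), we have $K(S_{\theta(u_i)})=B^u_i\subseteq A_u$. So this functor is well founded on all small objects. By the induction hypothesis for~(a), the formula $\theta(u_i)$ fails in~$\cN$, as needed.

If $\varphi_i$ holds in~$\cN$, then (a) excludes $K(S_{\varphi_i})\subseteq F_u$ and hence $u_i=\star$. In view of~(b), the table is correct in~$\cN$. Now consider a $\Pi^1_k$-formula $\chi(x)$ with finite $k\leq n$ and parameters in~$\cN$. Choose $\alpha$ with $k\leq d(\alpha)+1$ such that $\cM_\alpha$ contains the parameters. Lemma~\ref{lem:Henkin} yields
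\begin{equation*}
\{x\in\mathbb N\,|\,\cN\vDash\chi(x)\}=\{x\in\mathbb N\,|\,\cM_\alpha\vDash\chi(x)\}.
\end{equation*}
This set is arithmetical in the code of $\cM_\alpha$, and so it lies in $\cM_{\alpha+1}\subseteq\cN$.
\end{proof}

\section{From search tree to descending sequence}\label{sect:descent}

The aim of this section is the following result, which takes the place of an ordinal analysis. All tables are now finite.

\begin{theorem}\label{thm:descent}
Let $X$ be a $\nu$-fixed point of an $n$-preptyx~$P$. If there is a morphism $K(\bT)\to P$, then $X(0)$ is ill founded.
\end{theorem}

\begin{remark}
Here is the idea for $n=\nu=1$. A node of $K(\bT)(X)$ is a table together with ranks in $X$ for some nodes $z$ in the trees of the rows~$\star$. As the rank of $z$ in row~$i$, we take the collapse of another node of $K(\bT)(X)$. This node belongs to the table that keeps the earlier rows, proposes $z$ in row~$i$, and resets all later rows to~$\star$. That table is shorter, so that we have a recursion. It also lies further to the left, so that (G) holds. In the end we can collapse the tables with $\star$ in every row, and these descend.
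\end{remark}

For the general case, write the elements of $|F_u|$ as pairs $(i,z)$, where $u_i=\star$ and $z$ is a node of~$K^u_i$. Accordingly, the elements of $F_u(C)$ are triples $(i,z,e)$.

\begin{definition}
For $(i,z)\in|F_u|$, let $u[i,z]$ be the table of length $l':=i+1+\len(z)$ with rows
\begin{equation*}
u[i,z]_j:=\begin{cases}
(u\res l')_j & \text{if }j\prec i,\\
z & \text{if }j=i,\\
\star & \text{if }i\prec j.
\end{cases}
\end{equation*}
For $\alpha<\nu$, let $u^\alpha$ result from $u$ when all rows of level above $\alpha$ are replaced by~$\star$.
\end{definition}

Both are tables, because the system in a row depends only on its $\prec$-predecessors. The bound on the code of $z$ ensures that $u[i,z]$ is shorter than~$u$. We have $A_{u^\alpha}\subseteq A_u$ and $A_{u[i,z]}=A'+B$, where $A'\subseteq A_u$ comes from the rows $j\prec i$ and $B$ is the arity of~$z$.

An element $c=(u,f)$ of $K(\bT_0)(C)$ will be called a \emph{configuration} over~$C$. We put $c^\alpha:=(u^\alpha,f\res A_{u^\alpha})$. A \emph{variant} of $c$ at row~$i$ is a configuration $(u[i,z],f')$ such that $f'$ agrees with $f$ on~$A'$. In particular, each $(i,z,e)\in F_u(C')$ determines a variant
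\begin{equation*}
c[i,z,e]:=(u[i,z],(f\res A')+e)\quad\text{over }C+C'.
\end{equation*}

\begin{lemma}\label{lem:compare}
If we have $(i,z,e)<(i',z',e')$ in $F_u(C')$ and $\lambda(i)=\lambda(i')$, then we get $c[i,z,e]<c[i',z',e']$.
\end{lemma}
\begin{proof}
First assume $i<i'$. A row $j<i$ is copied from $c$ in both variants if $\lambda(j)\leq\lambda(i)$, and it is $\star$ in both otherwise. So the variants agree up to length~$i$. At length $i+1$ their tables differ in row~$i$ only, which is $\star$ in the second but not in the first. Thus the first has the smaller step number.

Now assume $i=i'$. The initial segment of $c[i,z,e]$ of length $i+1+p$ is the variant that belongs to the initial segment of $(z,e)$ of length~$p$. This settles the case in which $(z,e)$ extends $(z',e')$. In the other case, we may assume that $(z,e)$ and $(z',e')$ are children of the same node. The two variants are then children of one configuration and differ in row~$i$ only. If the last entries of $z$ and $z'$ differ, the step numbers compare in the same way. Otherwise the tables agree, and the morphisms first differ where $e$ and $e'$ do.
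\end{proof}

The next lemma will secure condition~(G).

\begin{lemma}\label{lem:left}
Consider configurations $c_0,\dots,c_m$ over one object, with $m\geq1$ and $c_0=c_0^\alpha$. If each $c_{l+1}$ is a variant of $c_l$ at a row of level at least~$\alpha$, then $c_m<c_0$.
\end{lemma}
\begin{proof}
Say that $c'$ is \emph{left of} $c$ if $c'<c$ and $c'$ does not extend~$c$. This relation is transitive. It holds whenever $c'$ is left of an initial segment of~$c$.

Let $c'=(w,f')$ be a variant of $c=(u,f)$ at a row $i$ with $\lambda(i)\geq\alpha$. We first show that $c'$ is left of~$c^\alpha$. Take the least $j$ such that we have $w_j\neq\star$ and one of $j=i$ and $\lambda(j)>\alpha$. Then $j\leq i$, and row $j$ of $u^\alpha$ is~$\star$. Consider a row $j'<j$. If its level exceeds~$\alpha$, it is $\star$ in both $w$ and~$u^\alpha$. Otherwise we have $j'\prec i$, so that both $c'$ and $c^\alpha$ copy this row and its morphism from~$c$. Hence $c'$ and $c^\alpha$ agree up to length~$j$, and the next step number is smaller in~$c'$.

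Secondly, anything left of $(c')^\alpha$ is left of~$c^\alpha$. For $\lambda(i)=\alpha$ this follows from the first point, since we have $(c')^\alpha=c'$. For $\lambda(i)>\alpha$ it holds because $(c')^\alpha$ is an initial segment of~$c^\alpha$.

By the first point, $c_m$ is left of $c_{m-1}^\alpha$. By repeated use of the second, it is left of $c_0^\alpha=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We regard $K(\bT)$ as a subobject of~$P$. By recursion on the length of~$u$, we construct morphisms $r_u:F_u\to X^{A_u}$. For a configuration $c=(u,f)$ over~$C$, we then put $r_c:=X^f\circ r_u:F_u\to X^C$ and
\begin{equation*}
H(c):=(u,(f,r_c))\in K(\bT)(C,X^C)\subseteq P[X](C).
\end{equation*}
We will ensure the following:
\begin{enumerate}[label=(\Roman*)]
\item $\pi(r_c(i,z,e))=(\lambda(i),H(c[i,z,e]))$ for all $(i,z,e)\in F_u(C')$,
\item $(\alpha,H(c))\in\rng(\pi)$ whenever $c=c^\alpha$.
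\end{enumerate}

Let us first record two facts, which hold on all tables for which (I) has been achieved. By definition we have $H(u,f'\circ f)=P[X](f')(H(u,f))$. So $H$ is natural, and $H(u,f)$ has support $\rng(f)$ in~$P[X]$. Furthermore, $H$ is order preserving. Indeed, we have $c[i,z,e]=(c\res l)[i,z,e]$ whenever $(i,z)$ lies in~$|F_{u\res l}|$. As $\pi$ is injective, (I) shows that $r_c$ extends~$r_{c\res l}$. Thus $H$ commutes with initial segments. It also preserves the order between the children of a configuration. This is because their images are compared by step numbers and on $|A_u|$ before $|F_u|$ is consulted.

Now assume that the construction is complete for all tables shorter than~$u$. Let $c=(u,\operatorname{id})$ over~$A_u$. Each table $u[i,z]$ is shorter than $u$ and has $\star$ in all rows of level above~$\lambda(i)$. By~(II), the right side of~(I) lies in the range of~$\pi$. So we can use~(I) to define maps
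\begin{equation*}
r_u:F_u(C')\to X(A_u+C')=X^{A_u}(C').
\end{equation*}
These are natural in~$C'$. They preserve supports, since the support of $H(c[i,z,e])$ meets $|C'|$ in~$\rng(e)$. They also preserve the order. For rows of different levels, this holds because $F_u$ is a sum along~$\prec$. For rows of the same level, it follows from Lemma~\ref{lem:compare} and the monotonicity of~$H$. Hence $r_u$ is a morphism. By naturality, (I) holds for all configurations with table~$u$.

To prove~(II), consider $c_0=(u,f)=c_0^\alpha$ over~$C$ and a path $(B_1,s_1),\dots,(B_m,s_m)$ from~$H(c_0)$. The set $\sub(H(c_0))$ is the range of $r_{c_0}$ on traces. By repeated use of~(I), we thus get configurations
\begin{equation*}
c_l=c_{l-1}[i_l,z_l,\operatorname{id}_{B_l}]\quad\text{with}\quad\pi(s_l)=(\lambda(i_l),H(c_l))\qquad\text{for }1\leq l\leq m.
\end{equation*}
All of them can be viewed over $C+B_1+\dots+B_m$. We check the conditions on the range of~$\pi$.

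(G) If all levels $\lambda(i_l)$ are at least~$\alpha$, then Lemma~\ref{lem:left} yields $c_m<c_0$. We obtain $\arg(s_m)=H(c_m)<H(c_0)$.

(S) By induction on $l\geq1$, the morphism of $c_l$ can take values in $B_1$ only on the summand from row~$i_1$. Indeed, a variant keeps the morphism on the rows that it copies, and $c_{l+1}$ sends its one new summand to~$B_{l+1}$. If we have $\lambda(i_m)<\lambda(i_1)$, then row $i_1$ of $c_m$ is $\star$ or absent. So the support of $s_m$, which is the range of the morphism of~$c_m$, avoids~$|B_1|$.

(R) All summands of $A_u$ come from rows of level at most~$\alpha$. By the bound on the depth of tasks, they have rank~$d(\alpha)$.

This completes the recursion. Now let $u(l)$ be the table of length $l$ with $\star$ in every row. We have $A_{u(l)}=0$, so that $c(l):=(u(l),\operatorname{id})$ is a configuration over~$0$. Pick any $\alpha<\nu$. By~(II) there are terms $t_l\in X(0)$ with $\pi(t_l)=(\alpha,H(c(l)))$. Since $c(l+1)$ extends $c(l)$, we get $t_{l+1}<t_l$ for all~$l$.
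\end{proof}

\section{Fixed points, recursion, and $\beta$-models}\label{sect:conclude}

It remains to derive the results from the introduction. Note that $\Pi^1_1$-comprehension holds if every set lies in a $\beta$-model: the closure of our models under jumps gives~$\aca$, and satisfaction of a given formula in a coded model is arithmetical.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
All statements are trivial for empty~$\nu$, so let $\nu\neq\emptyset$. Assume~(i), and let $X$ be any $\nu$-fixed point of an $n$-ptyx~$P$. Given a well founded $A\in\cC_{n-1}$, take a $\nu$-chain of $\beta_n$-models above $\nu,P,X,\pi$ and~$A$. By Proposition~\ref{prop:F-wf} and Lemma~\ref{lem:wf-basic}, the objects $\Omega$ and $F$ from Section~\ref{sect:wf} are well founded. So $P(\Omega,F)$ is a well order, and Theorem~\ref{thm:wf} shows the same for~$X(A)$. Thus $X$ is well founded. In view of Theorem~\ref{thm:exist}, we obtain (ii) and~(iii).

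Each of (ii) and~(iii) implies that every $n$-ptyx has a $\nu$-fixed point $X$ for which $X(0)$ is a well order. By Lemma~\ref{lem:boot}, it follows that $\omega(Y)$ is well founded for every well order~$Y$. So we have~$\aca$. Given $Z\subseteq\mathbb N$, fix data as in Assumption~\ref{ass:tasks}, where $h$ computes~$Z$. By Theorem~\ref{thm:descent}, the $n$-preptyx $K(\bT)$ cannot be an $n$-ptyx. Lemma~\ref{lem:KB} provides a valid branch of~$\bT$, and Theorem~\ref{thm:branch} yields~(i).

We recall the standard arguments that relate (i) and~(iv). Given a $\Pi^1_n$-formula~$\varphi$, use~(i) to take a chain above $\nu$ and the parameters. By arithmetical recursion, put $Y_\alpha:=\{x\,|\,\varphi^{\cM_\alpha}(x,\alpha,Y^\alpha)\}$, where the superscript restricts the set quantifiers. The model $\cM_\alpha$ satisfies $\atr$ and contains the sequence of its predecessors. So it contains~$Y^\alpha$. By absoluteness we may drop the superscript, which gives~(iv).

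For $n=1$, statement~(iv) implies that the $\nu$-fixed point of any dilator is well founded. This is \cite[Theorem~3.12]{FR}, which is proved for arbitrary~$\nu$. For $n=2$, statement~(iv) yields $\Pi^1_1$-comprehension and hence $\Sigma^1_2$-uniformisation, by Kondo's theorem \cite[Theorem~VI.2.6]{simpson}. Let us show that (iv) and $\Sigma^1_n$-uniformisation imply~(i), for any $n\geq2$. Take a $\Sigma^1_n$-formula $\chi(e,V,V')$ that uniformises a universal $\Sigma^1_n$-formula in the variable~$V'$. The set
\begin{equation*}
\cM(V):=\{\langle e,x\rangle\,|\,\exists V'(\chi(e,V,V')\land x\in V')\}
\end{equation*}
codes the model of all $\Sigma^1_n(V)$-singletons. Finitely many parameters from this model can be eliminated from a $\Sigma^1_n$-formula in favour of~$V$. So if such a formula has a solution, it has one in~$\cM(V)$. By the Tarski--Vaught test, $\cM(V)$ is a $\beta_n$-model that contains~$V$. Its complement is uniformly $\Pi^1_n$ in~$V$. We can thus use~(iv) to form $\cM_\alpha:=\cM(Z\oplus\langle\cM_\gamma\,|\,\gamma<\alpha\rangle)$ for all $\alpha<\nu$.
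\end{proof}

Corollary~\ref{cor:Pi12} is the case $n=2$, once with $\nu=1$ and once with a quantifier over~$\nu$.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:finite}}]
For arbitrary~$\nu$, it is shown in \cite[Theorem~3.12 and Proposition~9.2]{FR} that $\Pi^1_1$-recursion along $\nu$ makes each $\psi_\nu(D)$ well founded, and that it follows from the statement about admissible sets. If each $\psi_\nu(D)$ is well founded, then Theorem~\ref{thm:main} for $n=1$ yields $\Pi^1_1$-recursion along~$\nu$ and $\nu$-chains of $\beta$-models. It remains to obtain the admissible sets when $\nu>0$ is finite.

Code transitive sets by well founded extensional relations. Let $\theta(V,V')$ be a $\Pi^1_1$-formula which says that $V'$ codes an admissible set that has the set coded by $V$ as an element (where $V'$ includes the satisfaction relation and the relevant isomorphism). By $\Pi^1_1$-comprehension, each code $V$ has such a~$V'$ \cite[Theorem~9.7]{freund-equivalence}. We claim that, for some standard~$k$, the theory $\aca$ proves the following: given $\beta$-models $\cM_0\in\dots\in\cM_k$ and a code $V\in\cM_0$, there is a $V'\in\cM_k$ with $\theta(V,V')$. Otherwise, compactness yields a model of $\aca$ with a code $V$ and an external sequence $V\in\cM_0\in\cM_1\in\dots$ of its $\beta$-models, none of which contains a suitable~$V'$. Their union satisfies $\Pi^1_1$-comprehension and agrees with the ambient model on $\Pi^1_1$-formulas, which is a contradiction.

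Now concatenate $k+1$ chains of length~$\nu$, above a code $V_0$ of a transitive set that contains the given set. For $j<\nu$, let $V_{j+1}$ be the first set in $\cM_{k(j+1)}$ for which this model satisfies $\theta(V_j,V_{j+1})$. In $\atrs$ we can collapse $V_1,\dots,V_\nu$ to obtain the desired admissible sets.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:sharp}}]
The first claim was shown in the proof of Theorem~\ref{thm:main}. For $n\geq3$ and $\nu=1$, statement~(i) implies $\Sigma^1_3$-choice, since one can pick the first witnesses in a coded $\beta_3$-model. This choice principle fails in the Feferman--L\'evy model of $\mathsf{ZF}$ (see \cite[Remark~VII.6.3]{simpson}). On the other hand, $\mathsf{ZF}$ proves~(iv).
\end{proof}

For the last proof we need two facts from \cite[Sections~VII.5 to~VII.7]{simpson}. Let $k\geq1$, and let $Z$ be a set in a model of $\Pi^1_k$-comprehension. First, the sets that this model believes to be constructible from~$Z$ form a $\beta$-submodel that contains $Z$ and satisfies strong $\Sigma^1_k$-dependent choice. Secondly, this choice principle implies that every set lies in a countable coded $\beta_k$-model.

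\begin{proof}[\textbf{Proof of Theorem~\ref{thm:beta}}]
Assume~(i), which gives $\Pi^1_1$-comprehension. For a dilator~$D$, put $P:=D\circ U_n$ and $X:=\psi_\omega(P)$. Take a $\beta$-model $\cN$ of $\Pi^1_n$-comprehension that contains $P$, $X$ and the collapse~$\pi$. By the cited facts, we may assume that $\cN$ satisfies `every set lies in a $\beta_k$-model' for each finite $k\leq n$. Using the satisfaction relation of~$\cN$ and choosing least indices, we find an $\omega$-chain of models $\cM_\alpha\in\cN$ above $P,X,\pi$, such that $\Sigma^1_{d(\alpha)+1}$-formulas are absolute between $\cM_\alpha$ and~$\cN$.

Apply Section~\ref{sect:wf} with $A=0$. By Proposition~\ref{prop:F-wf}, all $\Omega_\alpha$ and $F_\alpha$ are well founded in~$\cN$. Let $C\in\cN$ be an object of finite rank that is well founded in~$\cN$. As $\cN$ is a $\beta$-model, the orders $\Omega_\alpha(C)$ and $F_\alpha(C)$ are really well founded. So are their sums $\Omega(C)$ and~$F(C)$. By Lemma~\ref{lem:wf-basic} in~$\cN$, this applies to every finite~$C$. Hence $|\Omega|$, $|F|$ and $F(0)$ are well orders. It also applies to $C=F\res x$, which is a subobject of $F_0+\dots+F_\alpha$ when $x\in F(0)$ has level~$\alpha$. Altogether, $U_n(\Omega,F)$ is a well order. Since $D$ is a dilator, the same holds for $P(\Omega,F)$. Theorem~\ref{thm:wf} yields~(ii).

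Conversely, assume~(ii). In view of $F(0)\subseteq|F|\subseteq U_n(A,F)$, Lemma~\ref{lem:boot} applies to $D_Y\circ U_n$ and yields~$\aca$. Given $Z\subseteq\mathbb N$, fix data as in Assumption~\ref{ass:tasks}, where $\nu=\omega$ and $h$ computes~$Z$. For each finite table~$u$, the order $U_n(A_u,F_u)$ is finite. These orders form a system $\bT_U$ in~$\cC_1$. Put $D:=K(\bT_U)$ and consider the maps
\begin{equation*}
K(\bT)(A,F)\to D(U_n(A,F)),\qquad(u,e)\mapsto(u,U_n(e)).
\end{equation*}
They are natural and commute with initial segments. They preserve supports and the order between children, because $U_n(A_u,F_u)$ begins with a copy of $|A_u|+|F_u|$ on which $U_n(e)$ acts as~$e$. So we have a morphism $K(\bT)\to D\circ U_n$. By Theorem~\ref{thm:descent}, the order $\psi_\omega(D\circ U_n)(0)$ is ill founded. Due to~(ii), it follows that $D$ is no dilator. Lemma~\ref{lem:KB} yields a valid branch of~$\bT_U$, that is, an infinite table $u$ such that
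\begin{equation*}
U_n(A_u,F_u)=\bigcup_{l\in\mathbb N}U_n(A_{u\res l},F_{u\res l})
\end{equation*}
is a well order. By the first part of Theorem~\ref{thm:branch-U}, we get a $\beta$-model that contains~$Z$. As $Z$ was arbitrary, $\Pi^1_1$-comprehension and hence $\atr$ are available. By the second part of the same theorem, our model satisfies $\Pi^1_n$-comprehension.
\end{proof}

\end{document}
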